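# A short proof of homological mirror symmetry for curves of genus at least two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Seidel and Efimov that identifies the Fukaya category of a closed surface of genus $g\ge 2$ with the singularity category of its Landau–Ginzburg mirror. The proof uses no formality theorem, Hochschild cohomology, finite determinacy, Dehn twists or open–closed maps. We count two kinds of polygons, and the rest is elementary algebra.

## 1. Introduction

Fix $g\ge2$ and put $n=2g+1$. Let $M$ be a closed symplectic surface of genus $g$, and let $D^\pi\mathcal F(M)$ be its split-closed derived Fukaya category. Put
$$W=-z_1z_2z_3+z_1^n+z_2^n+z_3^n,\qquad K=\langle\operatorname{diag}(\zeta,\zeta,\zeta^{-2})\rangle\subset SL_3(\mathbb C),\qquad \zeta=e^{2\pi i/n}.$$
Let $H$ be the zero fibre of $W$ on the crepant resolution $K\text{-Hilb}(\mathbb C^3)\to\mathbb C^3/K$. Write $\overline{D_{sg}}(H)$ for the idempotent completion of $D^b\mathrm{Coh}(H)/\mathrm{Perf}(H)$.

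**Theorem.** *There is a $\mathbb C$-linear equivalence of triangulated categories $D^\pi\mathcal F(M)\simeq\overline{D_{sg}}(H)$.*

### Previous work

The theorem is due to Seidel [Se11] for $g=2$ and to Efimov [Ef] for $g\ge3$. They describe both sides by $A_\infty$-structures on an exterior algebra, and compare these using Kontsevich formality, Maurer–Cartan theory and finite determinacy. They prove generation using Dehn twist exact triangles and relations in the mapping class group.

Cho, Hong and Lau [CHL] treat the underlying orbifold spheres by an explicit *localized mirror functor* to matrix factorizations. This functor needs a weak bounding cochain, which they obtain from an anti-symplectic involution acting on all polygons. Their potential is an infinite series, and their criterion for equivalence takes generation of the Fukaya category as a separate input. Smith [Sm] gives an algebraic treatment of this functor for *superfiltered* deformations of exterior algebras, a hypothesis that makes weak unobstructedness automatic.

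Pascaleff and Sibilla [PaS] prove a more general theorem by a different route, using infinite covers, sheaves of categories, pants decompositions and descent.

### What is new

The theorem is not new; the proof is. We keep the curves of Seidel and Efimov and the functor of Cho–Hong–Lau. Three short arguments replace the remaining machinery.

1. **The cubic term forces weak unobstructedness** (Lemma 3). Since the potential begins with $z_1z_2z_3$, each obstruction is removed by adding a multiple of the top exterior class. This needs neither a filtration hypothesis nor any control of large polygons.
2. **One explicit rescaling identifies the mirror** (Lemma 4). The higher terms of the potential are never computed or removed order by order.
3. **One evaluation map gives both full faithfulness and generation** (Proposition 6 and Section 7). Generation of the Fukaya category is a consequence of the argument instead of an input.

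Section 2 lists everything we quote. As in [Se11, Ef], the passage from $H$ to equivariant matrix factorizations is the McKay correspondence. We use no result of [Ef], [CHL], [Sm] or [PaS], and only foundational material from [Se11].

## 2. Notation and standard facts

### Weights

Let $\Gamma=(\mathbb Z/n)^3/\langle(1,1,1)\rangle$, with standard generators $\chi_1,\chi_2,\chi_3$. Indices $i$ are read modulo 3. Map $\Gamma$ onto $\Sigma=\mathbb Z/n$ by $(\chi_1,\chi_2,\chi_3)\mapsto(1,1,-2)$. Each $\chi_i$ has order $n$ in both groups.

Let $\Lambda$ be the exterior algebra on odd generators $x_1,x_2,x_3$, where $x_i$ has weight $\chi_i$. Let $R=\mathbb C[[z_1,z_2,z_3]]$, with maximal ideal $\mathfrak m$, and give $z_i$ weight $-\chi_i$. Then
$$v=z_1x_1+z_2x_2+z_3x_3$$
has weight zero. Let $R_0\subset R$ be the subring of weight $0\in\Gamma$. A monomial lies in $R_0$ exactly when its exponents are congruent modulo $n$. Hence
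$$\text{every nonconstant monomial of }R_0\text{ is divisible by }z_1z_2z_3\text{ or by some }z_i^n.\tag{1}$$
We identify $K$-actions with $\Sigma$-gradings, and write $N(a)$, $a\in\Sigma$, for the weight shifts of a $\Sigma$-graded object $N$.

### The Fukaya category

We use the $\mathbb Z/2$-graded category over $\mathbb C$ defined in [Se11, §§6–7], which is also the one used in [Ef]. Its objects are balanced simple closed curves with an orientation and a spin structure.

**(F1)** Up to quasi-equivalence, $\mathcal F(M)$ depends only on $g$. We may therefore use the area form of a hyperbolic metric and define balancing by its Levi-Civita connection. Simple closed geodesics are then balanced, and every object is isomorphic to one supported on a geodesic.

**(F2)** The complex $CF(L,L)$ has zero differential and basis $e,q$, where $e$ is the cohomological unit and $q$ is odd. For transverse curves, $CF(L,L')$ has basis $L\cap L'$, and the differential counts immersed bigons. A point is odd when its local intersection number is $+1$. Composition gives a perfect pairing
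$$HF^{1-*}(L',L)\otimes HF^*(L,L')\to HF^1(L,L)=\mathbb C .$$

**(F3)** Let $y_j\in CF(L^{j-1},L^j)$, $1\le j\le d$, be odd intersection points. Give all the curves the nontrivial spin structure, recorded by a generic point $\circ$ on each.

* If $L^0,\dots,L^d$ are distinct, the coefficient of $y_0$ in $\mu^d(y_d,\dots,y_1)$ counts immersed polygons with sides on these curves and convex corners $y_0,\dots,y_d$, in anticlockwise order. A polygon whose boundary follows all the orientations has sign $(-1)^{\#\circ}$. One whose boundary opposes them all has sign $(-1)^{d+\#\circ}$. Here $\#\circ$ counts passages of the boundary through the points $\circ$.
* If $L^d=L^0$ and there is no other coincidence, the coefficient of $e$ counts immersed polygons with convex corners $y_1,\dots,y_d$. Each passage of the side on $L^0$ through a fixed generic base point contributes $\pm1$.

### $A_\infty$-algebras

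We use the signs of [Se08], so the underlying product is $y_2y_1=(-1)^{|y_1|}\mu^2(y_2,y_1)$. *Minimal* means $\mu^1=0$. The following facts are in [Se08, §§1–2] and [LH, Chapters 3–4]. Their proofs respect an additional grading by weights.

**(A1)** A minimal $A_\infty$-algebra whose underlying algebra is unital is isomorphic to a strictly unital one, by an $A_\infty$-morphism $\phi$ with $\phi^1=\mathrm{id}$.

**(A2)** Let $A$ be finite-dimensional and strictly unital. Let $\operatorname{mod}A$ be the pretriangulated dg category of finite-dimensional strictly unital right modules. Its morphisms $t=(t^d)$ vanish whenever an algebra input is the unit $e$. Then $H^0(\operatorname{mod}A)$ is the derived category of modules with finite-dimensional cohomology, and each of its objects is isomorphic to a minimal module. The map $t\mapsto t^1(e)$ is a quasi-isomorphism $\hom(A,N)\to N$ (the Yoneda lemma).

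### Matrix factorizations

Write $\mathrm{HMF}_K(S,w)$ for the homotopy category of $K$-equivariant matrix factorizations of $w$ over $S$, of finite rank.

**(B1)** There is an exact equivalence $D_{sg}(H)\simeq \mathrm{HMF}_K(\mathbb C[z_1,z_2,z_3],W)$. This is the McKay correspondence [BKR] for singularity categories ([BP, Theorem 1.1] or [QV, Theorem 8.6]), followed by the equivariant form [QV] of Orlov's equivalence [Or, Theorem 3.9].

For $w\in R_0\cap\mathfrak m^3$, write $w=\sum z_iw_i$ with $w_i\in\mathfrak m^2$ of weight $\chi_i$. The *Koszul factorization* is
$$\mathrm{Kos}_w=\Big(\Lambda\otimes R,\ -v\wedge(\cdot)-\sum_i w_i\,\partial/\partial x_i\Big).$$
Up to shift, it is the stabilized residue field.

**(B2)** If $w=0$ is an isolated hypersurface singularity, the objects $\mathrm{Kos}_w(a)$, $a\in\Sigma$, split-generate $\mathrm{HMF}_K(R,w)$. Without $K$ this follows from [Dy, Theorem 4.1]. The equivariant case follows by inducing from the trivial group, since every equivariant $F$ is a summand of $F\otimes\mathbb C[K]$.

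## 3. The curves and their Floer algebra

We describe the curves of [Se11, Ef] in a way that makes the polygons easy to list.

### The surface

Take an equilateral hyperbolic triangle with angles $\pi/n$. Number its sides $1,2,3$. Let $m_i$ be the midpoint of side $i$, and let $p_i$ be the opposite vertex. For each $\gamma\in\Gamma$ take two copies $T_\gamma^+$ and $T_\gamma^-$, oriented so that the sides are numbered anticlockwise and clockwise respectively. Put
$$(c_1,c_2,c_3)=(-\chi_2,\chi_1,0),\qquad\text{so that}\qquad c_{i+1}-c_{i+2}=\chi_i .$$
Glue side $i$ of $T^+_\gamma$ to side $i$ of $T^-_{\gamma+c_i}$, matching the names of the vertices. Since $\chi_i$ has order $n$, exactly $2n$ triangles meet at each vertex. The result is a closed hyperbolic surface $\widetilde M$.

The same construction with $\Sigma$ in place of $\Gamma$ gives a connected hyperbolic surface of Euler characteristic $3-3n+2n=2-2g$. We take this to be $M$. The natural map $\widetilde M\to M$ is an unramified covering, and $\Sigma$ acts on $M$ by isometries.

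### The curves

In each $T^\pm_\gamma$ draw the oriented geodesic segment $s_i^\pm$ from $m_{i+1}$ to $m_{i+2}$. It cuts off the vertex $p_i$. By symmetry, $s^\pm_{i+1}$ continues straight through $m_i$ as the segment $s^\mp_{i+2}$ of the adjacent triangle. Label the segments by
$$s_i^+\subset T_\gamma^+:\quad \gamma-c_i,\qquad\qquad s_i^-\subset T^-_\gamma:\quad \gamma-c_{i+1}-c_{i+2}.$$
The labels agree under continuation. The two branches through $m_i\in T_\gamma^+$ have the distinct labels $\gamma-c_{i+1}$ and $\gamma-c_{i+2}$. So the six segments with a given label, one of each type $s_i^\pm$, form an oriented simple closed geodesic.

We obtain curves $L_a\subset M$ for $a\in\Sigma$, and curves $\widetilde L_\gamma\subset\widetilde M$ for $\gamma\in\Gamma$. Each $\widetilde L_\gamma$ maps isomorphically onto the corresponding $L_a$. Give $L_a$ the nontrivial spin structure, with $\circ$ on its segment $s_1^-$.

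The $L_a$ cut $M$ into discs, which we call *faces*. These are the *small triangles* $m_1m_2m_3$ and three $2n$-gons centred at the $p_i$. Every segment separates a small triangle from a $2n$-gon. We call a small triangle positive or negative according as it lies in a $T^+$ or a $T^-$.

At a crossing $m_i$, two opposite sectors belong to small triangles. We call these sectors *sharp*. Going anticlockwise around either triangle, one passes at this corner from some $L_a$ to $L_{a+\chi_i}$. The crossing gives an odd generator $x_i\in CF(L_a,L_{a+\chi_i})$ and an even generator $\bar x_i\in CF(L_{a+\chi_i},L_a)$. A polygon corner representing an input $x_i$ or an output $\bar x_i$ is sharp.

Define the *star* $S_i^\pm$ by attaching a small triangle to each edge $s_i^\pm$ of the $2n$-gon around $p_i$. It is an immersed $n$-gon with all corners of type $x_i$ and with one side on each $L_a$. That side consists of the segments $s^\pm_{i+2},s_i^\mp,s^\pm_{i+1}$. Thus
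$$\partial S_i^+\text{ and }\partial S_i^-\text{ together traverse every segment exactly once.}\tag{2}$$
The boundaries of positive triangles and stars follow the orientations of the curves. The boundaries of negative ones oppose them.

**Lemma 1.** *An immersed $k$-gon with boundary on the $L_a$ and only sharp corners is a small triangle if $k=3$, and a star if $k=n$.*

*Proof.* The polygon is tiled by faces. Suppose that $\ell$ of them are $2n$-gons. Give $M$ the flat metric in which each $T_a^\pm$ is a Euclidean equilateral triangle and the segments are straight. Then the $L_a$ are still geodesic, sharp corners have angle $\pi/3$, and each $p_i$ has cone angle $2n\pi/3$. Gauss–Bonnet gives
$$\tfrac{2\pi}3k+\ell\big(2\pi-\tfrac{2n\pi}3\big)=2\pi,\qquad\text{that is,}\qquad k=3+\ell(n-3).$$
No two small triangles share an edge. So if $k=3$, then $\ell=0$ and the polygon is one small triangle.

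If $k=n$, then $\ell=1$ and the polygon is a $2n$-gon with small triangles attached to some edges. Consider the two edges at a vertex of the $2n$-gon. If neither carries a triangle, the polygon has a corner there that is not sharp. If both do, it has a reflex angle. Hence the triangles are attached to alternate edges, and the polygon is a star. ∎

### The algebra

The group $\Sigma$ permutes the $L_a$ freely, so we may make all auxiliary choices for these objects equivariantly. Translating inputs until they are composable makes
$$A=\bigoplus_{a\in\Sigma}CF(L_0,L_a)$$
an $A_\infty$-algebra. Modules over the full subcategory on the $L_a$ are the same as $\Sigma$-graded $A$-modules.

The algebra $A$ has even basis $e,\bar x_1,\bar x_2,\bar x_3$ and odd basis $q,x_1,x_2,x_3$. Assign weights in $\Gamma$ by
$$\operatorname{wt}e=\operatorname{wt}q=0,\qquad\operatorname{wt}x_i=\chi_i,\qquad\operatorname{wt}\bar x_i=-\chi_i.$$
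The weight of a generator is the change of label at any of its lifts to $\widetilde M$. Discs and trees of discs lift to $\widetilde M$, so all the $\mu^d$ preserve weights. In particular $\mu^1=0$, by weights and (F2).

**Proposition 2.** *The underlying algebra of $A$ is $\Lambda$, and*
$$\mu^3(v,v,v)=\pm z_1z_2z_3\,e,\qquad \mu^d(x_i,\dots,x_i)=\begin{cases}0,&d<n,\\ \pm e,&d=n.\end{cases}\tag{3}$$
*The same holds in a strictly unital model of $A$ given by (A1).*

*Proof.* Every $\mu^d$ takes odd inputs to an even output, and the even generators have the distinct weights $0,-\chi_1,-\chi_2,-\chi_3$. Since $n\ge5$, weights show that $\mu^d(x_i,\dots,x_i)=0$ for $2\le d\le n-2$, and that $\mu^3(x_i,x_j,x_k)=0$ unless $i,j,k$ are distinct. The other products we need are covered by (F3) and Lemma 1.

*Triangles.* The anticlockwise order of corners is $x_1,x_2,x_3$ on a positive triangle and the reverse on a negative one. A positive triangle meets no $\circ$, and a negative one meets one. Hence
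$$\mu^2(x_{i+1},x_i)=\bar x_{i+2}=-\mu^2(x_i,x_{i+1}).$$
By weights and the pairing in (F2), $\bar x_ix_i$ is a nonzero multiple of $q$. So the $x_i$ anticommute, square to zero and generate the eight-dimensional algebra $A$, which is therefore $\Lambda$. The base point of $L_0$ lies on exactly one small triangle. This gives the first formula in (3).

*Stars.* Both $S_i^+$ and $S_i^-$ contribute once to the coefficient of $\bar x_i$ in $\mu^{n-1}(x_i,\dots,x_i)$. By (2), together they meet $n$ points $\circ$. Since $n$ is odd and $d=n-1$ is even, their signs are opposite and they cancel. Again by (2), they pass through the base point of $L_0$ exactly once in total. So $\mu^n(x_i,\dots,x_i)=\pm e$.

*Units.* Let $\phi$ be as in (A1). The elements $\phi^2(x_i,x_j)$ and $\phi^d(x_i,\dots,x_i)$, $2\le d<n$, vanish because no odd generator has their weight. Apply the $A_\infty$-morphism equations to $(v,v,v)$ and, by induction on $d\le n$, to $d$ copies of $x_i$. They reduce to the statement that the products in (3) are unchanged. ∎

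From now on $A$ denotes this strictly unital model, and we rescale $q$ so that $q=x_1x_2x_3$.

## 4. A weak bounding cochain

Extend the operations $R$-linearly, and write $O(k)$ for terms with coefficients in $\mathfrak m^k$. For odd $b\in A\otimes\mathfrak m$, let $\mu_b^d$ be the operations obtained by inserting copies of $b$ in all possible ways [FOOO]. For example,
$$\mu^0_b=\sum_d\mu^d(b,\dots,b),\qquad\mu_b^1(y)=\sum\mu(b,\dots,b,y,b,\dots,b).$$
They satisfy the curved $A_\infty$-relations, the first of which is $\mu^1_b(\mu^0_b)=0$. Strict unitality gives $\mu^1_b(e)=0$.

**Lemma 3.** *There are $h,w\in R_0\cap\mathfrak m^3$ such that $b=v+hq$ satisfies $\mu_b^0=w\,e$. The coefficients of $z_1z_2z_3$ and of each $z_i^n$ in $w$ are $\pm1$.*

*Proof.* Write $\mu^3(v,v,v)=fe$, so that $f=\pm z_1z_2z_3$, and put $f_i=\partial f/\partial z_i$. First let $b=v+hq$ with any $h\in R_0\cap\mathfrak m^3$. Since $\Lambda$ is supercommutative, the $\mu^2$-terms in $\mu^0_b$ and $\mu^1_b$ cancel. Thus
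$$\mu_b^0=fe+O(4),\qquad \mu^1_b=D+O(3),$$
where
$$Dy=\mu^3(y,v,v)+\mu^3(v,y,v)+\mu^3(v,v,y).$$
Differentiating $\mu^3(v,v,v)=fe$ gives $Dx_i=f_ie$. Since $\mu_b^0=O(3)$, the quadratic part of the $A_\infty$-relation for $\mu_b$ with two inputs is the Leibniz rule
$$D(y_2y_1)=y_2\,Dy_1+(-1)^{|y_1|}(Dy_2)\,y_1.$$
Consequently
$$D(x_ix_j)=f_jx_i-f_ix_j,\qquad Dq=f_1x_2x_3+f_2x_3x_1+f_3x_1x_2.$$

The element $\mu^0_b$ lies in $(\Lambda^0\oplus\Lambda^2)\otimes R$. Suppose that its $\Lambda^2$-component is $O(k)$, which is true for $k=4$. Let
$$P=P_1x_2x_3+P_2x_3x_1+P_3x_1x_2$$
be the part of this component of degree $k$. The part of $\mu^1_b(\mu^0_b)=0$ of degree $k+2$ reads $DP=0$. This says $P_if_j=P_jf_i$ for all $i,j$, or equivalently
$$z_1P_1=z_2P_2=z_3P_3.$$
The common value is divisible by each $z_i$, so it equals $h'f$ for some $h'$ of degree $k-2$ and weight zero. Then $P_i=h'f_i$, that is, $P=h'Dq$.

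By (1) we have $h'\in\mathfrak m^3$, so $(h')^2=O(k+1)$. Therefore
$$\mu^0_{b-h'q}=\mu^0_b-h'\mu^1_b(q)+O(k+1)=\mu_b^0-P+O(k+1).$$
Replacing $h$ by $h-h'$ thus makes the $\Lambda^2$-component $O(k+1)$. Starting from $h=0$, these corrections converge to a solution of $\mu^0_b=we$. The series $w=f+O(4)$ has weight zero because $b$ does.

Finally, set the two variables other than $z_i$ equal to zero. By (1), $h$ becomes divisible by $z_i^n$. As $\mu^1=0$, the terms of $\mu^0_b$ involving $hq$ become divisible by $z_i^{n+1}$. So (3) gives the coefficient of $z_i^n$. ∎

Fix such $b$ and $w$.

## 5. Identifying the mirror

**Lemma 4.** *The hypersurface $w=0$ has an isolated singularity, and the idempotent completion of $\mathrm{HMF}_K(R,w)$ is equivalent to $\overline{D_{sg}}(H)$.*

*Proof.* By (1) and Lemma 3,
$$w=u_0z_1z_2z_3+u_1z_1^n+u_2z_2^n+u_3z_3^n$$
with units $u_j\in R_0$. Units of $R_0$ have roots of every order, by the binomial series. Choose $r_i,\tau\in R_0$ with $r_i^n=u_i$ and $\tau^{n-3}=-r_1r_2r_3/u_0$. Then
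$$W(\tau r_1z_1,\ \tau r_2z_2,\ \tau r_3z_3)=\tau^nw.\tag{4}$$
The substitution is an equivariant automorphism of $R$. Multiplying the even-to-odd part of the differential by $\tau^n$ identifies the Frobenius categories of factorizations of $w$ and of $\tau^nw$, and hence their stable categories. So there is an exact equivalence $\mathrm{HMF}_K(R,w)\simeq\mathrm{HMF}_K(R,W)$.

The identities
$$z_i\partial_iW=nz_i^n-z_1z_2z_3,\qquad nW-\sum_i z_i\partial_iW=(3-n)z_1z_2z_3$$
show that the origin is the only common zero of $W$ and its partial derivatives. With (4), this proves the first claim.

The functions $W$ and $\partial_iW$ act null-homotopically on any factorization of $W$. Hence, over $\mathbb C[z_1,z_2,z_3]$, the cohomology of a morphism complex is finitely generated and supported at the origin, and completion does not change it. Taking $K$-invariants, we see that
$$\mathrm{HMF}_K(\mathbb C[z_1,z_2,z_3],W)\to\mathrm{HMF}_K(R,W)$$
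is fully faithful. Its image contains the $\mathrm{Kos}_W(a)$, so by (B2) it induces an equivalence of idempotent completions. Now apply (B1). ∎

## 6. The mirror functor

The following is the construction of [CHL], applied to modules. For $N\in\operatorname{mod}A$ and a morphism $t$ in $\operatorname{mod}A$, put
$$E_N=N\otimes R,\qquad\delta(y)=(-1)^{|y|}\sum_{d\ge1}\mu_N^d(y,b,\dots,b),\qquad\hat t(y)=(-1)^{|y|}\sum_{d\ge1}t^d(y,b,\dots,b).$$
Set every algebra input equal to $b$ in the module relations, and in the formulas for the differential and composition in $\operatorname{mod}A$. The terms containing an operation of $A$ sum to insertions of $\mu^0_b=we$. By strict unitality, the only such insertion that survives is $\mu_N^2(y,we)=wy$. We obtain
$$\delta^2=w,\qquad\widehat{dt}=\delta\hat t-(-1)^{|t|}\hat t\delta,\qquad\widehat{t_2t_1}=\hat t_2\hat t_1 .$$
So $N\mapsto E_N$ is a dg functor to matrix factorizations of $w$. Since $b$ has weight zero, it takes $\Sigma$-graded modules to $K$-equivariant factorizations.

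Write $\mathcal D=D^\pi\mathcal F(M)$. The restricted Yoneda functor $Z\mapsto\bigoplus_a\hom(L_a,Z)$ sends $\mathcal D$ to $\Sigma$-graded $A$-modules with finite-dimensional cohomology. It sends $L_a$ to a weight shift of $A$, which we index as $A(a)$. Using (A2) and composing with $N\mapsto E_N$, we obtain an exact functor
$$\Phi:\mathcal D\to\mathrm{HMF}_K(R,w).$$

We need a standard property of the Koszul factorization (compare [Dy]), and include its proof.

**Lemma 5.** *Let $F$ be a factorization of $w$ with $\delta_F(F)\subset\mathfrak mF$. Evaluation at $1\in\Lambda$ is a quasi-isomorphism*
$$\operatorname{Hom}_R(\mathrm{Kos}_w,F)\to F/\mathfrak mF,$$
*where the target has zero differential.*

*Proof.* Choosing a basis of $F$, write the source as
$$\prod_{i,j}\mathbb C[z]_i\otimes(\Lambda^j)^\vee\otimes F/\mathfrak mF,$$
where $\mathbb C[z]_i$ denotes the homogeneous polynomials of degree $i$. The part of the differential induced by $v\wedge(\cdot)$ preserves $i+j$, and all other terms increase $i+j$. The former part is the Koszul differential of $z_1,z_2,z_3$, which is exact for $i+j>0$. So the kernel of evaluation, which is the part with $i+j>0$, has a complete filtration with acyclic graded pieces. It is therefore acyclic. ∎

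**Proposition 6.** *For every $a\in\Sigma$ we have $\Phi L_a\cong\mathrm{Kos}_w(a)$. Moreover, for every $Z\in\mathcal D$, the map*
$$\Phi:\operatorname{Hom}^*(L_a,Z)\to\operatorname{Hom}^*(\Phi L_a,\Phi Z)$$
*is bijective.*

*Proof.* Both $E_A$ and $\mathrm{Kos}_w$ are $\Lambda\otimes R$ with a differential of the form $-v\wedge(\cdot)+O(2)$. By Lemma 5 there is a closed even map $\psi:\mathrm{Kos}_w\to E_A$ with $\psi(1)\equiv e$ modulo $\mathfrak m$. Taking its component of weight zero, we may assume that it preserves weights. Let $\psi_0$ be its reduction modulo $\mathfrak m$. The linear part of $\psi\delta=\delta\psi$ says that $\psi_0(x_iy)=x_i\psi_0(y)$ for all $i$ and $y$. Hence $\psi_0=\mathrm{id}$, and $\psi$ is an isomorphism. This proves the first claim.

Now let $N\in\operatorname{mod}A$ be minimal, so that $\delta(E_N)\subset\mathfrak mE_N$. Consider the maps
$$\hom(A,N)\xrightarrow{\ t\mapsto\hat t\ }\operatorname{Hom}_R(E_A,E_N)\xrightarrow{\ \text{evaluate at }e\ }E_N/\mathfrak mE_N=N.$$
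The second is a quasi-isomorphism, by Lemma 5 and the isomorphism $\psi$. The composite is $t\mapsto t^1(e)$, which is a quasi-isomorphism by (A2). So the first map is a quasi-isomorphism. If $N$ is $\Sigma$-graded, this holds in each weight.

Take $N$ to be a minimal model of the module associated with $Z$. By the Yoneda lemma, $\operatorname{Hom}^*(L_a,Z)$ maps isomorphically to the weight-zero part of $H^*\hom(A(a),N)$. The second claim follows. ∎

## 7. Proof of the theorem

Let $\mathcal D_0\subset\mathcal D$ be the thick subcategory generated by the $L_a$. Proposition 6 and the five lemma give
$$\operatorname{Hom}^*(Y,Z)\xrightarrow{\ \sim\ }\operatorname{Hom}^*(\Phi Y,\Phi Z)\qquad\text{for all }Y\in\mathcal D_0,\ Z\in\mathcal D.\tag{5}$$
In particular $\Phi$ is fully faithful on $\mathcal D_0$. As $\mathcal D_0$ is idempotent complete, its essential image is thick. This image contains all the $\mathrm{Kos}_w(a)$, so by Lemma 4 and (B2),
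$$\Phi:\mathcal D_0\xrightarrow{\ \sim\ }\mathrm{HMF}_K(R,w).\tag{6}$$

It remains to prove that $\mathcal D_0=\mathcal D$. The principle that duality and connectedness force generation appears in [Br], and automatic generation theorems for Fukaya categories are proved in [PeS, Ga]. Because (5) holds for all $Z$, we need only the pairing on Floer cohomology.

Composition defines a natural transformation of cohomological functors of $Z$,
$$\operatorname{Hom}(Z,L_a[1])\to\operatorname{Hom}(L_a,Z)^\vee.\tag{7}$$
By (F2), it is an isomorphism when $Z$ is a curve or a shift of one. By the five lemma, it is an isomorphism for every $Z\in\mathcal D$.

Let $L$ be any object of $\mathcal F(M)$. By (6), there are an object $Y\in\mathcal D_0$ and an isomorphism $\Phi Y\to\Phi L$. By (5), this isomorphism comes from a morphism $Y\to L$. Complete it to an exact triangle
$$Y\to L\to C\to Y[1].$$
Then $\Phi C=0$, so $\operatorname{Hom}^*(L_a,C)=0$ for all $a$ by (5). By (7), also $\operatorname{Hom}^*(C,L_a)=0$ for all $a$. Hence $\operatorname{Hom}^*(C,Y)=0$, the triangle splits, and $L\cong Y\oplus C$. Since $HF^0(L,L)=\mathbb C$, either $Y=0$ or $C=0$.

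By (F1), we may take $L$ to be a closed geodesic. The faces are discs, so $L$ crosses some $L_a$. (If $L$ is itself one of our curves, it crosses the next one.) Distinct hyperbolic geodesics bound no bigons, so $HF^*(L_a,L)\ne0$. Therefore $L\not\cong C$. It follows that $C=0$ and $L\cong Y$ lies in $\mathcal D_0$.

Thus $\mathcal D=\mathcal D_0\simeq\mathrm{HMF}_K(R,w)$. In particular the last category is idempotent complete, and Lemma 4 gives
$$D^\pi\mathcal F(M)\simeq\mathrm{HMF}_K(R,w)\simeq\overline{D_{sg}}(H).\qquad∎$$
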